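\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ub}{U_{\mathrm b}}
\newcommand{\Us}{U_{\mathrm s}}
\newcommand{\Vb}{V_{\mathrm b}}
\newcommand{\Iq}{I_{\mathrm q}}
\newcommand{\Icl}{I_{\mathrm{cl}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\infspec}{inf\,spec}

\begin{document}
\title[Exact Lifshits Tails]{Exact Lifshits Tails for\\ Random Surface Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading term of $\ln N(E)$ at the bottom of the spectrum, where $N$ is the integrated density of surface states of a Schr\"odinger operator with a partially periodic background and an alloy-type potential near $\R^{d_1}\times\{0\}$. It is given by a variational problem on the surface. No assumption is made on the tail of the coupling distribution or on the decay rate of the single-site potential. This sharpens the double-logarithmic asymptotics of Kirsch and Warzel. For regularly varying data we obtain the constants in the quantum, classical and critical regimes. We also show that disorder in the bulk multiplies the leading term by a power of $|\ln(E-E_0)|$. The proof rests on approximating trial functions from below.
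\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model}
We work in the setting of Kirsch and Warzel \cite{KW06}. Write $x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}=\R^d$ and let
\begin{equation}
H:=-\Delta+\Ub+\Vb+V_{\mathrm s},\qquad V_{\mathrm s}(x):=\sum_{j\in\Z^{d_1}}q_j\,f(x_1-j,x_2),
\end{equation}
act on $L^2(\R^d)$. The couplings $q_j$ are independent with common law $P_0$. We put $q_{\min}:=\inf\supp P_0$ and
\[
\Us(x):=q_{\min}\sum_j f(x_1-j,x_2),\quad H_{\mathrm{per}}:=-\Delta+\Ub+\Us,\quad E_0:=\infspec H_{\mathrm{per}} .
\]
\emph{Periodic} will always mean $\Z^{d_1}$-periodic in $x_1$. The following assumptions are in force throughout.
\begin{itemize}
\item[\bf B1] $\Ub$ is periodic, lies in the Kato class and in $L^2_{\mathrm{loc}}$, and $\infspec(-\Delta+\Ub)=0$.
\item[\bf S1] $\supp P_0$ is a compact subset of $]-\infty,0[$ with at least two points.
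\item[\bf S2] $0\le f\in\ell^1(L^p(\R^d))$ for some $p\ge2$ with $p>d$, and $f\ne0$.
\item[\bf S3] $\sup_{x_1}|\Us(x_1,x_2)|\to0$ as $|x_2|\to\infty$.
\item[\bf S4] $E_0<0$.
\end{itemize}
Let $\Lambda_L:=[0,L[^{d_1}$ and $S_L:=\Lambda_L\times\R^{d_2}$. By Weyl's theorem and \cite[Prop.~3.3]{KW06}, $E_0$ is a simple isolated eigenvalue of $H_{\mathrm{per}}$ on $S_1$ with periodic boundary conditions. Let $\psi_0>0$ be the eigenfunction, normalized in $L^2(S_1)$ and extended periodically. We set $d\mu:=\psi_0^2\,dx$.

The random bulk potential $\Vb$ is independent of the $q_j$. Except in Theorem~\ref{thm:gen} we assume
\begin{itemize}
\item[\bf B2] Either $\Vb=0$, or $\Vb(x)=\sum_{j\in\Z^{d_1},\,k\in\Z^{d_2}}\beta_{j,k}\,b(x_1-j,x_2-k)$. Here $0\le b\in L^\infty$ is non-zero with compact support, and the $\beta_{j,k}$ are i.i.d., bounded and non-constant, with essential infimum $0$.
\item[\bf B3] If $\Vb\neq0$, the weights $b_k:=\int b(x_1,x_2-k)\,d\mu$ satisfy
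\[
\#\big\{k:\ \eps|\ln\eps|^{-d_2-1}<b_k<\eps|\ln\eps|\big\}=o\big(|\ln\eps|^{d_2}\big),\qquad\eps\downarrow0 .
\]
\end{itemize}
Condition B3 is automatic if $d_2=1$ or $\Ub=0$; see Lemma~\ref{lem:basic}.

Let $H^D_{S_L}$ be the Dirichlet restriction of $H$ to $S_L$, and let $N(H^D_{S_L},E)$ count its eigenvalues up to $E$. The integrated density of surface states is
\begin{equation}\label{eq:N}
N(E):=\lim_{L\to\infty}\frac{\EE N(H^D_{S_L},E)}{L^{d_1}}=\sup_{L\in\mathbb N}\frac{\EE N(H^D_{S_L},E)}{L^{d_1}},\qquad E<0 .
\end{equation}
The second equality holds by superadditivity; cf.\ \cite[Thm.~1.3]{KW06}.

\subsection{Main results}
Kirsch and Warzel \cite[Thms.~1.4, 1.5]{KW06} assume that $P_0([q_{\min},q_{\min}+\eps])\ge\eps^{\kappa}$ for some $\kappa$. They prove
\begin{equation}\label{eq:loglog}
\lim_{\eps\downarrow0}\frac{\ln|\ln N(E_0+\eps)|}{\ln\eps}=-\max\Big\{\frac{d_1}2,\frac{d_1}{\alpha-d_1}\Big\}
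\end{equation}
if $f$ decays like $|x_1|^{-\alpha}$, where an upper bound on $f$ suffices for $\alpha\ge d_1+2$. Our aim is to remove one logarithm from \eqref{eq:loglog}, together with the conditions on $P_0$ and on the decay of $f$.

The answer depends on three objects. The first is the positive definite matrix $A$ given by
\begin{equation}\label{eq:A}
\xi\cdot A\xi:=\min_{v\text{ periodic}}\int_{S_1}|(\xi,0)+\nabla v|^2\,d\mu,\qquad\xi\in\R^{d_1}.
\end{equation}
It is half the Hessian of the lowest band of $H_{\mathrm{per}}$ at its minimum (Lemma~\ref{lem:band}). For a potential $V\ge0$ on $\R^{d_1}$ we write
\[
\cE_A(\varphi):=\int\nabla\varphi\cdot A\nabla\varphi,\qquad\lambda(V):=\inf\Big\{\cE_A(\varphi)+\int V\varphi^2:\ \varphi\in H^1(\R^{d_1}),\ \|\varphi\|=1\Big\}.
\]
The second is the reduced single-site potential, the step function
\[
w(y):=w_n:=\int_{S_1+n}f\,d\mu\quad\text{for }y\in\Lambda_1+n,\ n\in\Z^{d_1}.
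\]
Its integral $\bar w$ is finite and positive. The third is the law of the random variables
\[
\rho_j:=q_j-q_{\min},\qquad Z_j:=\sum_kb_k\beta_{j,k},\qquad Y_j:=\bar w\rho_j+Z_j,
\]
where $Z_j:=0$ if $\Vb=0$. We drop the index when only the law matters. For a random variable $X\ge0$ and $s,r\ge0$ let
\[
\Phi_X(s):=-\ln\EE e^{-sX},\qquad J_X(r):=\sup_{s\ge0}\big[\Phi_X(s)-sr\big].
\]
A \emph{profile} is a pair of measurable functions $r:\R^{d_1}\to[0,\EE\rho]$ and $v:\R^{d_1}\to[0,\EE Z]$. We define its cost and the rate function by
\begin{equation}\label{eq:I}
\cJ(r,v):=\int\big[J_\rho(r)+J_Z(v)\big]dy,\qquad I(\eps):=\inf\big\{\cJ(r,v):\ \lambda(w*r+v)\le\eps\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume B1--B3 and S1--S4. For every $\delta\in\,]0,1[$ and all sufficiently small $\eps>0$,
\begin{equation}\label{eq:main}
(1-\delta)\,I\big((1+\delta)\eps\big)\ \le\ -\ln N(E_0+\eps)\ \le\ (1+\delta)\,I\big((1-\delta)\eps\big).
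\end{equation}
\end{theorem}

Thus the optimal-fluctuation prescription of Lifshits \cite{Lif65} and of Friedberg and Luttinger \cite{FL75} is exact to leading order, however irregular $P_0$ and $f$ may be.

To evaluate $I$ we suppose
\begin{itemize}
\item[\bf R1] $\Theta(\eps):=-\ln\PP\{Y\le\eps\}$ is regularly varying at $0$ with index $-\gamma\le0$.
\end{itemize}
Let $\omega_n$ be the volume, and $\lambda_n$ the lowest Dirichlet eigenvalue, of the unit ball in $\R^n$. Put $K_0:=\omega_{d_1}\lambda_{d_1}^{d_1/2}$ and, for $\gamma>0$,
\[
K_\gamma:=\inf\Big\{\frac{\big(\int|\varphi|^{2\gamma/(1+\gamma)}\big)^{1+\gamma}}{(1-\|\nabla\varphi\|^2)^{\gamma}}:\ \varphi\in H^1(\R^{d_1}),\ \|\varphi\|=1,\ \|\nabla\varphi\|<1\Big\}.
\]
This is positive by the H\"older and Gagliardo--Nirenberg inequalities. The \emph{quantum rate} is
\begin{equation}
\Iq(\eps):=K_\gamma\sqrt{\det A}\ \eps^{-d_1/2}\,\Theta(\eps).
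\end{equation}
For slowly decaying $f$ we use
\begin{itemize}
\item[\bf R2] $w(y)/w_\infty(y)\to1$ as $|y|\to\infty$, where $w_\infty>0$ is continuous on $\R^{d_1}\setminus\{0\}$ and homogeneous of degree $-\alpha=-d_1-\sigma$, with $\sigma>0$.
\end{itemize}
The \emph{classical rate} is
\begin{equation}
\Icl(\eps):=\frac{\sigma}{d_1}\Big(\frac{\kappa d_1}{\alpha}\Big)^{\alpha/\sigma}\eps^{-d_1/\sigma},\qquad\kappa:=\int\Phi_\rho(w_\infty(y))\,dy .
\end{equation}

\begin{theorem}\label{thm:expl}
Assume B1--B3, S1--S4 and R1, and let $T(R):=\int_{|y|>R}w$. The following hold as $\eps\downarrow0$.
\begin{itemize}
\item[a)] Suppose that $T(R)=o(R^{-2})$, or that $T(R)=O(R^{-\sigma})$ for some $\sigma>0$ with $\eps^{-d_1/\sigma}=o(\Iq(\eps))$. Then
\[-\ln N(E_0+\eps)\sim\Iq(\eps).\]
\item[b)] Suppose R2 with $\sigma<2$ and $\gamma\sigma<d_1$. Then $\kappa<\infty$ and
\[-\ln N(E_0+\eps)\sim\inf_{0<\theta<1}\big[\Iq(\theta\eps)+\Icl((1-\theta)\eps)\big].\]
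\item[c)] Suppose R2 with $\sigma=2$, and $\PP\{Y=0\}>0$. Then
\[-\ln N(E_0+\eps)\sim K_{\mathrm c}\,\eps^{-d_1/2},\qquad K_{\mathrm c}:=\inf\Big\{\int J_\rho(r):\ \lambda(w_\infty*r)\le1\Big\}\in\,]0,\infty[ .\]
\end{itemize}
\end{theorem}

Under R1 and R2 these cases cover all $\gamma\ge0$ and $\alpha>d_1$. The Lifshits exponent is $\max\{d_1/2+\gamma,\,d_1/(\alpha-d_1)\}$. In b) the infimum is asymptotic to $\Iq$ or $\Icl$ whenever one of them dominates the other.

For example, let $f=O(|x_1|^{-\alpha})$ uniformly in $x_2$, with $\alpha>d_1+2$. Then
\[
\ln N(E_0+\eps)\sim-\omega_{d_1}\sqrt{\det A}\,\Big(\frac{\lambda_{d_1}}{\eps}\Big)^{d_1/2}\Theta(\eps)
\]
in each of the following situations.
\begin{itemize}
\item If $\Vb=0$ and $p_0:=P_0(\{q_{\min}\})>0$, then $\Theta(\eps)\to|\ln p_0|$.
\item If $\Vb=0$ and $P_0$ is a uniform distribution, then $\Theta(\eps)\sim|\ln\eps|$.
\item If $\Ub=0$, $p_0>0$, and $\Vb\ne0$ with $p_{\mathrm b}:=\PP\{\beta=0\}>0$, then
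\begin{equation}\label{eq:ex1}
\Theta(\eps)\sim|\ln p_{\mathrm b}|\ \omega_{d_2}\big(2\sqrt{|E_0|}\big)^{-d_2}\,|\ln\eps|^{d_2}.
\end{equation}
\item If $\Ub=0$, $p_0>0$, and $\beta$ is uniform on $[0,1]$, then
\begin{equation}\label{eq:ex2}
\Theta(\eps)\sim\frac{\omega_{d_2}}{d_2+1}\big(2\sqrt{|E_0|}\big)^{-d_2}\,|\ln\eps|^{d_2+1}.
\end{equation}
\end{itemize}
In the last two cases the bulk disorder, which is invisible in \eqref{eq:loglog}, determines the leading term.

The bulk potentials admitted in \cite{KW06} need not be of alloy type. For that class we have the following result.

\begin{theorem}\label{thm:gen}
Assume B1 and S1--S4. Let $\Vb\ge0$ be $\Z^{d_1}$-ergodic, with a non-random bound on its $L^2_{\mathrm{unif}}$-norm. Suppose that for each $c>0$ there is $\kappa_{\mathrm b}$ such that
\begin{equation}\label{eq:B23}
\PP\Big\{\frac1{|\Lambda|}\int_\Lambda\Vb<\eps\Big\}\ge\eps^{\kappa_{\mathrm b}|\Lambda|},\qquad\Lambda:=\big[-\tfrac L2,\tfrac L2\big]^{d_1}\times\big[-\tfrac c2\ln L,\tfrac c2\ln L\big]^{d_2},
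\end{equation}
for small $\eps$ and large $L$. Define $I$ with $Z=0$. Then \eqref{eq:main} holds after adding $C_\delta\,\eps^{-d_1/2}|\ln\eps|^{d_2+1}$ to its right-hand side.
\end{theorem}

By \eqref{eq:ex2} the order of this error term cannot be improved. It is negligible whenever the Lifshits exponent exceeds $d_1/2$.

For surface models, the Lifshits exponent was also found by Kirsch and Klopp \cite{KK06} on the lattice, by Shen \cite{She12} for anisotropic $f$, and by Kirsch and Raikov \cite{KR17} for separable backgrounds. For bulk models with a periodic background it is due to Kirsch and Simon \cite{KS86} and Mezincescu \cite{Mez87}.

Exact constants are known for several bulk models \emph{without} background. For Poisson potentials they go back to Donsker and Varadhan \cite{DV75}, Nakao \cite{Nak77} and Pastur \cite{Pas77}, with the critical decay studied by \^Okura \cite{Oku81}. Biskup and K\"onig \cite{BK01} treat the lattice Anderson model under a scaling assumption, and $K_\gamma$ is a form of their variational constant. Metzger \cite{Met11} gives variational bounds for the lattice model. For continuum alloys with compactly supported $f$, Kaleta and Pietruska-Pa{\l}uba find the constant when $P_0$ has an atom at its edge \cite{KP19a}, and bounds with non-matching constants for more general laws \cite{KP19b}. Our proofs also apply when $d_2=0$, with $\Vb=0$ and without S3 and S4. To our knowledge Theorem~\ref{thm:main} is new in that case too.

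We use the ground-state representation and Harnack's inequality as in \cite{KS87,KW06}, and the correctors of periodic homogenization \cite{JKO94}. Reduction to finitely many trial functions is an idea from \cite{DV75}, and discarding a small set of bad cells is in the spirit of \cite{Szn98}. What replaces the usual scaling assumptions is Lemma~\ref{lem:minor} together with Lemma~\ref{lem:dom}. They smooth a trial function \emph{from below}, so that only the concavity of $\Phi_\rho$ and the positivity of $w$ are needed.

\begin{remark}
We do not know whether B3 can be dropped when $d_2\ge2$ and $\Ub\ne0$. We also do not improve the localization theorem of \cite{KW06}, and we do not treat $E_0=0$.
\end{remark}

\subsection{Notation}
We always write $\ell:=\eps^{-1/2}$ and $\phi_\ell(y):=\ell^{-d_1/2}\phi(y/\ell)$, so that $\|\phi_\ell\|=\|\phi\|$ and $\cE_A(\phi_\ell)=\eps\,\cE_A(\phi)$. A sequence $(u_n)_{n\in\Z^{d_1}}$ is identified with the step function equal to $u_n$ on $\Lambda_1+n$. Constants $c,C>0$ do not depend on $\eps$ or $\delta$. The symbol $o(1)$ refers to $\eps\downarrow0$ with all other parameters fixed.

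\section{The partially periodic background}
\subsection{Basic properties}
Let $H^1(\mu)$ consist of all $g\in H^1_{\mathrm{loc}}$ with $g,\nabla g\in L^2(\mu)$, and put
\[
\cE(g):=\int|\nabla g|^2d\mu,\qquad W(x):=\sum_j\rho_jf(x_1-j,x_2).
\]
The unitary map $g\mapsto g\psi_0$ carries the form $\cE(g)+\int(W+\Vb)|g|^2d\mu$ to the form of $H-E_0$. The same holds on strips with Dirichlet conditions; see \cite{KS87} and \cite[Sec.~3.2]{KW06}. Since $\Ub+\Us$ is in the Kato class, Harnack's inequality \cite{AS82} holds uniformly:
\begin{equation}\label{eq:harnack}
\psi_0(x)\le C\psi_0(x')\qquad\text{for }|x-x'|\le1 .
\end{equation}
Hence $\mu$ is comparable to $dx_1\otimes\bar\mu$, where $\bar\mu$ is the $x_2$-marginal of $\mu|_{S_1}$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[a)] There is $C_P$ such that $\int_{S_1}|g|^2d\mu\le C_P\int_{S_1}|\nabla g|^2d\mu$ whenever $\int_{S_1}g\,d\mu=0$. No boundary condition is imposed on $g$.
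\item[b)] $c\,e^{-C|x_2|}\le\psi_0(x)\le C\,e^{-c|x_2|}$.
\item[c)] B3 holds if $d_2=1$ or $\Ub=0$. If $\Ub=0$, then $\ln b_k\sim-2\sqrt{|E_0|}\,|k|$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Since $E_0$ is simple and isolated, the inequality holds for periodic $g$, in particular for functions of $x_2$ alone. So $\bar\mu$ satisfies a Poincar\'e inequality. This property passes to $dx_1\otimes\bar\mu$ on $S_1$, and then to every comparable measure.

b) The lower bound follows by iterating \eqref{eq:harnack}. For the upper bound let $m(y):=\bar\mu\{|x_2|>y\}$ and apply a) to $\min\{1,(|x_2|-y)_+\}$ minus its mean. For large $y$ this gives
\begin{equation}\label{eq:ramp}
m(y+1)\le C\,[m(y)-m(y+1)].
\end{equation}
So $m$ decays geometrically, and \eqref{eq:harnack} yields the pointwise bound.

c) By \eqref{eq:harnack}, $b_k\asymp\psi_0(0,k)^2$. If $d_2=1$, the proof of \eqref{eq:ramp} applies to each half-line. It shows that $b_k\asymp\bar\mu([k,\infty[)$ for $k\ge0$ and that these tails decrease at least by a fixed factor in each step for large $k$. The same holds for $k\le0$. The set in B3 therefore has $O(\ln|\ln\eps|)$ elements.

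If $\Ub=0$, the function $\bar\psi_0:=\int_{\Lambda_1}\psi_0\,dx_1$ is positive and decays at infinity. By S3 it solves $\Delta\bar\psi_0=(|E_0|+o(1))\bar\psi_0$ as $|x_2|\to\infty$. Comparison with the functions $e^{-t|x_2|}$ by the maximum principle gives $\ln\bar\psi_0\sim-\sqrt{|E_0|}\,|x_2|$. This proves the asymptotics of $b_k$, which implies B3.
\end{proof}

For $\theta\in\R^{d_1}\subset\R^d$ define, with norms taken in $L^2(S_1,\mu)$,
\[
e(\theta):=\inf\big\{\|\nabla v+i\theta v\|^2:\ v\text{ periodic},\ \|v\|=1\big\}.
\]
Then $E_0+e(\theta)$ is the lowest band of $H_{\mathrm{per}}$. The first bound below is the parabolicity theorem \cite[Thm.~3.4]{KW06}.

\begin{lemma}\label{lem:band}
On $[-\pi,\pi]^{d_1}$ one has $e(\theta)\ge c|\theta|^2$ and $|e(\theta)-\theta\cdot A\theta|\le C|\theta|^3$. In particular, $A$ is positive definite.
\end{lemma}
\begin{proof}
For the first bound, replace $\mu$ by $dx_1\otimes\bar\mu$ and expand $v$ in a Fourier series in $x_1$.

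By Lemma~\ref{lem:basic}a) the minimum in \eqref{eq:A} is attained at $v=\xi\cdot\chi^*$, with a periodic $\R^{d_1}$-valued function $\chi^*$. The choice $v=1+i\theta\cdot\chi^*$ gives $e(\theta)\le\theta\cdot A\theta+C|\theta|^3$.

The choice $v=1$ gives $e(\theta)\le|\theta|^2$. So for the lower bound we may assume $\|\nabla v\|\le2|\theta|$. Then the mean $\bar v$ of $v$ satisfies $\|v-\bar v\|\le C|\theta|$ and $|\bar v|\ge1-C|\theta|^2$. Therefore
\[
\|\nabla v+i\theta v\|\ge\|\nabla v+i\theta\bar v\|-C|\theta|^2\ge|\bar v|\,(\theta\cdot A\theta)^{1/2}-C|\theta|^2 .\qedhere
\]
\end{proof}

\subsection{Reduction to the surface}
Let $g\in H^1(\mu)$ be real and have bounded support in $x_1$. Its \emph{cell averages} are $u_n:=\int_{S_1+n}g\,d\mu$. We claim that $\hat u(\theta):=\sum_nu_ne^{-i\theta\cdot n}$ satisfies
\begin{equation}\label{eq:floquet}
\int_{[-\pi,\pi]^{d_1}}e(\theta)\,|\hat u(\theta)|^2\frac{d\theta}{(2\pi)^{d_1}}\le\cE(g).
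\end{equation}
Indeed, $g_\theta(x):=\sum_ng(x_1+n,x_2)e^{-i\theta\cdot(x_1+n)}$ is periodic, and $|\hat u(\theta)|\le\|g_\theta\|$. By Plancherel's identity, $\cE(g)$ is the average over $\theta$ of $\|\nabla g_\theta+i\theta g_\theta\|^2$. This proves \eqref{eq:floquet}. With Lemmas~\ref{lem:basic}a) and \ref{lem:band} we obtain
\begin{equation}\label{eq:disc}
\sum_n\int_{S_1+n}(g-u_n)^2d\mu+\sum_{|n-n'|=1}(u_n-u_{n'})^2\le C\,\cE(g).
\end{equation}

The limits of rescaled cell averages lie in the $L^2$-compact set
\[
\mathcal M_R:=\big\{0\le\phi\in H^1(\R^{d_1}):\ \supp\phi\subset[0,R]^{d_1},\ \|\phi\|=1,\ \cE_A(\phi)\le2\big\}.
\]

\begin{lemma}\label{lem:comp}
Let $R,\eta>0$ and let $\eps$ be small enough. Suppose that $g\ge0$ is normalized in $L^2(\mu)$, vanishes outside $S_L$ for an integer $L\le R\ell$, and has $\cE(g)\le2\eps$. Then there is $\psi\in\mathcal M_R$ with
\[
\|u-\psi_\ell\|\le\eta\qquad\text{and}\qquad\cE_A(\psi)\le\ell^2\cE(g)+\eta .
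\]
\end{lemma}
\begin{proof}
Suppose this fails along a sequence $\ell\to\infty$, and put $u^\ell(y):=\ell^{d_1/2}u(\ell y)$. By \eqref{eq:disc}, $\|u^\ell\|\to1$ and $\|u^\ell(\cdot+y)-u^\ell\|\le C(|y|+\ell^{-1})$. By the Kolmogorov--Riesz theorem a subsequence converges in $L^2$ to a normalized $\psi\ge0$ supported in $[0,R]^{d_1}$. The Fourier transform of $u^\ell$ at $\xi$ has modulus at most $\ell^{-d_1/2}|\hat u(\xi/\ell)|$, and $\ell^2e(\xi/\ell)\to\xi\cdot A\xi$. So \eqref{eq:floquet} and Fatou's lemma give $\cE_A(\psi)\le\liminf\ell^2\cE(g)$, a contradiction.
\end{proof}

The next lemma replaces the random potential by its cell averages
\[
\overline W_n:=\int_{S_1+n}W\,d\mu=\sum_j\rho_j\,w_{n-j}.
\]

\begin{lemma}\label{lem:pot}
For every $\delta\in\,]0,1[$ there is $\eta>0$ such that, for all realizations and all $g$ as in \eqref{eq:floquet},
\[
(1-\delta)\sum_n\Big[\min\{\overline W_n,\eta\}+\sum_kb_k\min\{\beta_{n,k},\eta\}\Big]u_n^2\le\int(W+\Vb)g^2d\mu+\delta\,\cE(g).
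\]
\end{lemma}
\begin{proof}
We use the pointwise inequality $(1-\delta)u_n^2\le g^2+\delta^{-1}(g-u_n)^2$. On $S_1+n$ we integrate it against $W':=W\min\{1,\eta/\overline W_n\}$. We also integrate it against $\sum_k\min\{\beta_{n,k},\eta\}\,b(x_1-n,x_2-k)$. After summing over $n$, it remains to show that the terms containing $(g-u_n)^2$ are at most $\delta^2\cE(g)$ for small $\eta$.

The bulk term is at most $C\eta\sum_n\int_{|x_1-n|\le C}(g-u_n)^2d\mu\le C\eta\,\cE(g)$, by \eqref{eq:disc}.

For the surface term note that $W'\le C|\Us|$. By S3 and Lemma~\ref{lem:basic}a), the region $|x_2|>M$ contributes at most $\delta^2\cE(g)/3$ if $M$ is large. On $(S_1+n)\cap\{|x_2|\le M\}$ the measure $\mu$ is comparable to Lebesgue measure. There $W'$ has $L^1$-norm $O(\eta)$ and bounded $L^p$-norm. As $p>d$, its $L^d$-norm tends to zero with $\eta$, uniformly in $n$ and in the realization. H\"older's inequality, the embedding $H^1\subset L^{2d/(d-1)}$ and Lemma~\ref{lem:basic}a) complete the proof.
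\end{proof}

Conversely, smooth functions on the surface can be lifted to $\R^d$.

\begin{lemma}\label{lem:lift}
For every $\delta>0$ there is a bounded periodic function $\chi:\R^d\to\R^{d_1}$ with the following property. If $\phi\in C_0^\infty(\R^{d_1})$ and $g(x):=\phi_\ell(x_1)+\chi(x)\cdot\nabla\phi_\ell(x_1)$, then
\[
\|g\|_{L^2(\mu)}\to\|\phi\|,\qquad\limsup_{\ell\to\infty}\ell^2\cE(g)\le(1+\delta)\,\cE_A(\phi).
\]
\end{lemma}
\begin{proof}
Truncations of the components of $\chi^*$ converge in $H^1(S_1,\mu)$. So there is a bounded periodic $\chi$ with $\int_{S_1}|(\xi,0)+\nabla(\xi\cdot\chi)|^2d\mu\le(1+\delta)\,\xi\cdot A\xi$ for all $\xi$. Take $\xi=\nabla\phi_\ell(n)$. In $L^2(S_1+n,\mu)$ we have $\nabla g=(\xi,0)+\nabla(\xi\cdot\chi)+O(\ell^{-2-d_1/2})$ and $g=\phi_\ell(n)+O(\ell^{-1-d_1/2})$. Only $O(\ell^{d_1})$ cells contribute, and the Riemann sums converge.
\end{proof}

\section{Trial functions and large deviations}
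\subsection{The rate function}
Each $X\in\{\rho,Z,Y\}$ is bounded with essential infimum $0$. Hence $\Phi_X$ is concave, and $\Phi_X'$ decreases continuously from $\EE X$ to $0$. The function $J_X$ is convex, lower semicontinuous and non-increasing. It is finite on $]0,\infty[$, vanishes exactly on $[\EE X,\infty[$, and satisfies
\begin{equation}\label{eq:legendre}
J_X(\Phi_X'(s))=\Phi_X(s)-s\,\Phi_X'(s).
\end{equation}
For $0\le h\in L^1(\R^{d_1})$ we define
\[
F(h):=\int\Big[\Phi_\rho\Big(\int w(z)h(y+z)\,dz\Big)+\Phi_Z(h(y))\Big]dy .
\]

\begin{lemma}\label{lem:rate}
\begin{itemize}
\item[a)] $F(th)\le\cJ(r,v)+t\int(w*r+v)h$ for every profile and every $t\ge0$.
\item[b)] For each $a>0$ there are $t\ge0$ and a profile with $\int(w*r+v)h\le a$ and $\cJ(r,v)=F(th)-ta$.
\item[c)] $\cJ(r,v)\ge\int J_Y(w'*r+v)$ for every $w'\ge0$ with integral $\bar w$.
\item[d)] $c\,\eps^{-d_1/2}J_Y(4\eps)\le I(\eps)<\infty$. In particular, $I(\eps)\ge c\,\eps^{-d_1/2}$ for small $\eps$.
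\end{itemize}
\end{lemma}
\begin{proof}
Part a) follows from $\Phi_X(s)\le J_X(r)+sr$.

For b) take $r(y)=\Phi_\rho'\big(t\int w(z)h(y+z)dz\big)$ and $v=\Phi_Z'(th)$. Then $\int(w*r+v)h=\frac{d}{dt}F(th)$, which decreases continuously to $0$. Choose $t$ so that it equals $a$, or $t=0$ if it is at most $a$ for $t=0$. Now apply \eqref{eq:legendre}.

For c) combine Jensen's inequality $\int J_\rho(r)\ge\int J_\rho(w'*r/\bar w)$ with $J_Y(\bar wr+v)\le J_\rho(r)+J_Z(v)$.

For d), a profile that is small on a large ball and equal to $(\EE\rho,\EE Z)$ outside shows that $I(\eps)<\infty$. Now let $V=w*r+v$ and $\cE_A(\varphi)+\int V\varphi^2\le2\eps$ with $\|\varphi\|=1$. Put $\cD:=\{V\le4\eps\}$. By the Gagliardo--Nirenberg inequality, for a suitable $q>2$,
\[
\tfrac12\le\int_\cD\varphi^2\le|\cD|^{1-2/q}\|\varphi\|_q^2\le C\big(|\cD|\,\eps^{d_1/2}\big)^{1-2/q}.
\]
So $|\cD|\ge c\,\eps^{-d_1/2}$, and c) gives the claim.
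\end{proof}

We localize with the IMS formula. Choose smooth functions $\zeta_k$, $k\in\Z^{d_1}$, supported in $\Lambda_L+kL/2$, with $\sum\zeta_k^2=1$ and $\sum|\nabla\zeta_k|^2\le C/L^2$. Then
\begin{equation}\label{eq:IMS}
\sum_k\cE(\zeta_kg)\le\cE(g)+CL^{-2}\|g\|^2,
\end{equation}
and likewise for $\cE_A$. Consequently, for every $\delta>0$ there is $R$ such that $\lambda(V)\le\eps$ implies
\begin{equation}\label{eq:loc}
\cE_A(\varphi)+\int V\varphi^2\le(1+\delta)\eps
\end{equation}
for some normalized $\varphi\ge0$ supported in a cube of side $R\ell$.

\subsection{Approximation from below}
If $d_1\ge2$, a non-negative function in $H^1$ need not have a non-zero continuous minorant. The following substitute is enough for our purposes.

\begin{lemma}\label{lem:minor}
Let $0\le\phi\in H^1(\R^{d_1})$ and $\delta\in\,]0,1[$. There are $0\le\tilde\phi\in C_0^\infty$, a continuous $\hat\phi\ge0$ with compact support, a cube $Q$ centered at $0$, and $\eta_0>0$ such that:
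\begin{itemize}
\item[a)] $\|\tilde\phi-\phi\|_{H^1}\le\delta$, and $\tilde\phi<\hat\phi$ on $\supp\tilde\phi$;
\item[b)] whenever $u\ge0$ and $\|u-\phi\|\le\eta_0$,
\[
\big|\{y\in Q:\ u(z+y)<\hat\phi(z)\}\big|\le\delta|Q|\qquad\text{for all }z\in\R^{d_1}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tau>0$. Choose a real $\phi_1\in C_0^\infty$ with $\|\phi-\phi_1\|_{H^1}\le\tau$. Choose $Q$ so small that $|\phi_1(z+y)-\phi_1(z)|\le\tau$ for all $z$ and all $y\in Q$. Put
\[
m(z):=\frac1{|Q|}\int_Q|\phi-\phi_1|(z+y)\,dy,\qquad\hat\phi:=\Big(\phi_1-\frac m\delta-2\tau\Big)_+,\qquad\eta_0:=\delta\tau|Q|^{1/2}.
\]
If $\|u-\phi\|\le\eta_0$, the mean of $|u-\phi_1|$ over $z+Q$ is at most $m(z)+\delta\tau$. If $u(z+y)<\hat\phi(z)$, then $\hat\phi(z)>0$, and so $(\phi_1-u)(z+y)>m(z)/\delta+\tau$. Markov's inequality gives b).

The function $m$ is continuous and $\|m\|_{H^1}\le\tau$. Hence $\phi_1-m/\delta\to\phi$ in $H^1$ as $\tau\downarrow0$. Since $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$, also $\hat\phi\to\phi$ in $H^1$. Fix $\tau$ with $\|\hat\phi-\phi\|_{H^1}\le\delta/2$. A sufficiently fine mollification of $(\hat\phi-\tau')_+$, with $\tau'>0$ small, is then a function $\tilde\phi$ satisfying a).
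\end{proof}

For concave functionals, property b) is almost as good as a pointwise inequality.

\begin{lemma}\label{lem:dom}
Let $\Phi$ be concave and non-decreasing with $\Phi(0)=0$, and let $\nu$ be a finite measure on $\R^{d_1}$. Let $h,\hat h\ge0$ be Borel functions, with $\hat h$ bounded, such that $|\{y\in Q:h(z+y)<\hat h(z)\}|\le\delta|Q|$ for all $z$. Then for every $x$
\begin{equation}\label{eq:dom}
(1-\delta)\,\Phi\Big(\int\hat h(x+z)\,\nu(dz)\Big)\le\frac1{|Q|}\int_Q\Phi\Big(\int h(x+y+z)\,\nu(dz)\Big)dy .
\end{equation}
\end{lemma}
\begin{proof}
Let $M:=\int\hat h(x+z)\,\nu(dz)$, which we may assume positive, and
\[
M(y):=\int\min\{h(x+y+z),\hat h(x+z)\}\,\nu(dz).
\]
Then $M(y)\le M$, so concavity gives $\Phi(M(y))\ge\Phi(M)\,M(y)/M$. By Fubini's theorem the mean of $M(y)$ over $Q$ is at least $(1-\delta)M$.
\end{proof}

\subsection{Appendix: Two probabilistic estimates}
The first estimate is Cram\'er's change of measure, in a form that is uniform in the distributions.

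\begin{lemma}\label{lem:cramer}
Let $X=\sum_iX_i$ be bounded, where the $X_i\ge0$ are independent with essential infimum $0$. Suppose that $a,\varsigma>0$, $M\ge1$, and
\[
\Phi_X(t)\le M+ta,\qquad\Phi_{X_i}(t)\le\varsigma\,(M+ta)\qquad\text{for all $i$ and all }t\ge0 .
\]
Then, for $\delta\in\,]0,1[$ and a constant $C_\delta$ depending only on $\delta$,
\[
\PP\{X\le(1+\delta)^2a\}\ge\frac\delta4\exp\Big[-M\Big(1+C_\delta\sqrt{\varsigma+M^{-1}}\Big)\Big].
\]
\end{lemma}
\begin{proof}
Put $a':=(1+\delta)a$. If $\EE X\le a'$, Markov's inequality suffices. Otherwise choose $t>0$ with $\Phi_X'(t)=a'$. By concavity $ta'\le\Phi_X(t)\le M+ta$, whence $M+ta\le2M/\delta$. Under the measure $d\tilde\PP:=e^{\Phi_X(t)-tX}d\PP$ the $X_i$ remain independent, and $\tilde\EE X=a'$.

Write $\varphi_i:=\Phi_{X_i}(t)$. We claim that $\tilde\EE(tX_i)^2\le6\varphi_i(1+\varphi_i)$. For $\varphi_i\le1$ this follows from $y^2e^{-y}\le2(1-e^{-y})$. For $\varphi_i>1$ it follows from $\tilde\PP\{tX_i>\varphi_i+y\}\le e^{-y}$. So the variance of $tX$ under $\tilde\PP$ is at most $s^2:=12M\delta^{-1}(1+2\varsigma M/\delta)$.

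By the inequalities of Markov and Chebyshev, the event
\[
\{X\le(1+\delta)a'\}\cap\{tX\ge ta'-2s/\sqrt\delta\}
\]
has $\tilde\PP$-probability at least $\delta/2-\delta/4$. On this event $d\PP/d\tilde\PP\ge\exp(-M-2s/\sqrt\delta)$.
\end{proof}

The second estimate disposes of the distant layers of the bulk, and is the only place where B3 is used. We split $Z_n=Z_n'+Z_n''$, where $Z_n'$ collects the terms with $b_k\ge\eps|\ln\eps|$.

\begin{lemma}\label{lem:layers}
For every $\delta>0$ one has $-\ell^{d_1}\ln\PP\{Z''\le\delta\eps\}=o(I(2\eps))$.
\end{lemma}
\begin{proof}
We may assume $\Vb\ne0$. Put $l:=|\ln\eps|$, $\eta:=l^{-d_2-2}$ and $\vartheta:=-\ln\PP\{\beta\le\eta\}$. Note that $\vartheta\ge c$ for small $\eps$. By Lemma~\ref{lem:basic}b), the layers with $b_k\le\eps l^{-d_2-1}$ contribute $O(\eps/l)$ to $Z''$. By B3 there are only $o(l^{d_2})$ other layers in $Z''$. They contribute $o(\eps)$ if all their couplings are at most $\eta$. Hence $-\ln\PP\{Z''\le\delta\eps\}=o(l^{d_2}\vartheta)$.

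On the other hand, by Lemma~\ref{lem:basic}b) at least $c\,l^{d_2}$ layers have $b_k\ge\sqrt\eps$. For these layers and $s:=\vartheta/\eps$,
\[
e^{-\Phi_\beta(b_ks)}\le e^{-\vartheta}+e^{-\vartheta\eta/\sqrt\eps}\le e^{-\vartheta/2}.
\]
Therefore $J_Y(8\eps)\ge\Phi_Z(s)-8\eps s\ge c\,l^{d_2}\vartheta$. Lemma~\ref{lem:rate}d) completes the proof.
\end{proof}

\section{Proof of Lifshits tails}\label{sec:proof}
Fix a small $\delta>0$. We prove \eqref{eq:main} with $C\delta$ in place of $\delta$, which is sufficient. For a finitely supported sequence $h\ge0$ put $X(h):=\sum_n(\overline W_n+Z_n)h_n$. By independence,
\begin{equation}\label{eq:G}
G(h):=-\ln\EE e^{-X(h)}=\sum_j\Big[\Phi_\rho\Big(\sum_nw_nh_{j+n}\Big)+\Phi_Z(h_j)\Big].
\end{equation}

\subsection{A finite family of trial functions}
Choose $R$ so large that \eqref{eq:loc} holds and that the term $CL^{-2}$ in \eqref{eq:IMS} is at most $\delta\eps$ for $L\ge R\ell/2$. Let $\Gamma:=\Z^{d_1}\cap[0,R\ell[^{d_1}$.

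For $\phi\in\mathcal M_R$ take $\tilde\phi,\hat\phi,Q,\eta_0$ from Lemma~\ref{lem:minor}. Let $\bar\phi_n:=\int_{\Lambda_1+n}\phi_\ell$. For $B\subset\Gamma$ define
\[
u^{\phi,B}_n:=\big(\bar\phi_n-\tau\ell^{-d_1/2}\big)_+\,1_{\{n\notin B\}} .
\]
We call $B$ \emph{sparse} if $\#B\le\vartheta\ell^{d_1}$. Since $\|\bar\phi-\phi_\ell\|\to0$, we can choose $\tau,\vartheta>0$, depending on $\phi$, such that for large $\ell$ there are at most $e^{\delta\ell^{d_1}}$ sparse sets and
\begin{equation}\label{eq:sparse}
\|u^{\phi,B}-\phi_\ell\|\le\eta_0\qquad\text{for every sparse }B .
\end{equation}
By lower semicontinuity there is a positive $\eta_\phi\le\min\{\eta_0,\tau\sqrt\vartheta\}$ such that
\begin{equation}\label{eq:lsc}
\|\psi-\phi\|\le\eta_\phi\quad\Longrightarrow\quad\cE_A(\psi)\ge\cE_A(\phi)-\delta .
\end{equation}
By compactness, the $L^2$-balls of radius $\eta_\phi/2$ around the elements of a finite set $\mathcal F\subset\mathcal M_R$ cover $\mathcal M_R$. The set $\mathcal F$ does not depend on $\eps$. For $\phi\in\mathcal F$ we write
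\[
a_\phi:=\big(1+7\delta-\cE_A(\phi)\big)\,\eps .
\]

\subsection{Upper bound}
\emph{Step 1: Reduction to one strip.} Let $L\in[R\ell/2,R\ell]$ be an even integer. By \eqref{eq:IMS} and the min-max principle, the number of eigenvalues up to $E_0+\eps$ in a large strip is at most the total number of Dirichlet eigenvalues up to $E_0+(1+\delta)\eps$ in the strips $S_L+kL/2$ meeting it. Each of these strips has at most $L^{d_1}$ such eigenvalues, because $\cE(g)\ge\|g\|^2/C_P$ if all cell averages of $g$ vanish. Hence
\begin{equation}\label{eq:strip}
N(E_0+\eps)\le2^{d_1}\,\PP(\Omega_\eps),\qquad\Omega_\eps:=\big\{\infspec H^D_{S_L}\le E_0+(1+\delta)\eps\big\}.
\end{equation}

\emph{Step 2: Covering the event.} On $\Omega_\eps$ there is a normalized $g\ge0$, vanishing outside $S_L$, with
\[
\cE(g)+\int(W+\Vb)g^2d\mu\le(1+2\delta)\eps .
\]
Take $\eta$ from Lemma~\ref{lem:pot}. Call $n$ \emph{good} if $\overline W_n\le\eta$ and $\beta_{n,k}\le\eta$ for all $k$ with $b_k\ge\eps|\ln\eps|$. Let $u'_n:=u_n$ for good $n$ and $u'_n:=0$ otherwise. Lemma~\ref{lem:pot} gives
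\begin{equation}\label{eq:good}
\cE(g)+\sum_n(\overline W_n+Z_n')\,(u_n')^2\le(1+4\delta)\eps,\qquad\|u-u'\|^2\le\frac{C}{\eta|\ln\eps|}.
\end{equation}
By Lemma~\ref{lem:comp} and \eqref{eq:lsc}, for small $\eps$ there is $\phi\in\mathcal F$ with
\[
\|u'-\phi_\ell\|\le\eta_\phi,\qquad\cE_A(\phi)\le\ell^2\cE(g)+2\delta .
\]
In particular $a_\phi\ge\delta\eps$. Since $\|u'-\bar\phi\|\le\eta_\phi\le\tau\sqrt\vartheta$, the set
\[
B:=\{n\in\Gamma:\ u_n'<\bar\phi_n-\tau\ell^{-d_1/2}\}
\]
is sparse. Moreover $u^{\phi,B}\le u'$. By \eqref{eq:good}, $\Omega_\eps$ is therefore covered by the events
\[
\Omega_{\phi,B}:=\Big\{\sum_n(\overline W_n+Z_n')\,h_n\le a_\phi-\delta\eps\Big\},\qquad h:=(u^{\phi,B})^2,
\]
where $\phi\in\mathcal F$ has $a_\phi\ge\delta\eps$ and $B$ is sparse.

\emph{Step 3: Estimating one event.} The sequence $h$ is non-random and supported in $\Gamma$, and $\sum h_n\le1$. The event that $Z_n''\le\delta\eps$ for all $n\in\Gamma$ is independent of $\Omega_{\phi,B}$. Together the two events imply $X(h)\le a_\phi$. So Lemma~\ref{lem:layers} and the exponential Chebyshev inequality give
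\begin{equation}\label{eq:cheb}
\ln\PP(\Omega_{\phi,B})\le ta_\phi-G(th)+o(I(2\eps))\qquad\text{for all }t\ge0,
\end{equation}
with an error term independent of $t$ and $B$.

By \eqref{eq:sparse} and Lemma~\ref{lem:minor}b), Lemma~\ref{lem:dom} applies to $th$, $t\hat\phi_\ell^2$ and the cube $\ell Q$. We use it for $\Phi_\rho$ with $\nu=\sum_nw_n\delta_n$, and for $\Phi_Z$ with $\nu=\delta_0$. Then we integrate \eqref{eq:dom} over $x$. As $h$ is a step function, the right-hand sides add up to $G(th)$. For large $\ell$, Lemma~\ref{lem:minor}a) gives $\hat\phi_\ell(x+n)\ge\tilde\phi_\ell(x+z)$ whenever $z\in\Lambda_1+n$. Thus
\begin{equation}\label{eq:GF}
G(th)\ge(1-\delta)\,F(t\tilde\phi_\ell^2).
\end{equation}
Now apply Lemma~\ref{lem:rate}b) to $\tilde\phi_\ell^2$ and $a=a_\phi/(1-\delta)$. The resulting profile satisfies
\[
\lambda(w*r+v)\le\frac{\eps\,\cE_A(\tilde\phi)+a_\phi/(1-\delta)}{\|\tilde\phi\|^2}\le(1+C\delta)\eps .
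\]
For the corresponding $t$, \eqref{eq:GF} therefore yields
\[
G(th)-ta_\phi\ge(1-\delta)\,\cJ(r,v)\ge(1-\delta)\,I((1+C\delta)\eps).
\]
Summing \eqref{eq:cheb} over $\phi$ and $B$ and using \eqref{eq:strip}, we obtain
\[
\ln N(E_0+\eps)\le-(1-\delta)\,I((1+C\delta)\eps)+2\delta\ell^{d_1}+o(I(2\eps)).
\]
Since $I((1+C\delta)\eps)\ge I(2\eps)\ge c\,\ell^{d_1}$, this proves the left inequality in \eqref{eq:main}.

\subsection{Lower bound}
Take a profile with $\lambda(w*r+v)\le\eps$ and $\cJ(r,v)\le M:=I(\eps)+1$. After translating the profile, \eqref{eq:loc} holds for $V=w*r+v$ and $\varphi=\psi_\ell$ with some $\psi\in\mathcal M_R$. Choose $\phi\in\mathcal F$ with $\|\psi-\phi\|\le\eta_\phi$. By \eqref{eq:lsc} we have $0\le\int V\psi_\ell^2\le a_\phi-\delta\eps$. So Lemma~\ref{lem:rate}a) gives
\begin{equation}\label{eq:Fpsi}
F(t\psi_\ell^2)\le M+ta_\phi\qquad\text{for all }t\ge0 .
\end{equation}

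Let $g$ be the lift of $\tilde\phi$ from Lemma~\ref{lem:lift}. Put
\[
h_n:=\operatorname{ess\,sup}\{g(x)^2:\ |x_1-n|\le C_0\},
\]
where $C_0$ is so large that $S_1$ and $\supp b$ lie in $\{|x_1|\le C_0\}$. Then
\begin{equation}\label{eq:potX}
\int(W+\Vb)g^2d\mu\le X(h).
\end{equation}
Since $\chi$ is bounded and $\tilde\phi<\hat\phi$ on the compact set $\supp\tilde\phi$, for large $\ell$ we have $h_n\le\hat\phi_\ell(y)^2$ whenever $|y-n|_\infty\le2$. Hence, for every $x\in\Lambda_1+j$,
\[
\sum_nw_nh_{j+n}\le\int w(z)\,\hat\phi_\ell(x+z)^2dz,\qquad h_j\le\hat\phi_\ell(x)^2 .
\]
We apply Lemma~\ref{lem:dom} to $t\psi_\ell^2$, $t\hat\phi_\ell^2$ and $\ell Q$, now with $\nu=w\,dz$ and $\nu=\delta_0$. Integration of \eqref{eq:dom} over $x$ gives
\[
G(th)\le(1-\delta)^{-1}F(t\psi_\ell^2).
\]
Without integration, \eqref{eq:dom} shows that each term in the sum \eqref{eq:G} for $G(th)$ is at most $|\ell Q|^{-1}(1-\delta)^{-1}F(t\psi_\ell^2)$.

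By \eqref{eq:Fpsi}, Lemma~\ref{lem:cramer} now applies to $X(h)$, regarded as a sum of multiples of the independent variables $\rho_j$ and $Z_j$. Its parameters are $M/(1-\delta)$, $a_\phi/(1-\delta)$ and $\varsigma=|\ell Q|^{-1}$. Since $\varsigma\to0$ and $M\to\infty$,
\begin{equation}\label{eq:low}
\ln\PP\{X(h)\le(1+C\delta)a_\phi\}\ge-(1+C\delta)\,I(\eps).
\end{equation}
On this event, \eqref{eq:potX} and Lemma~\ref{lem:lift} bound the Rayleigh quotient of $g$ by
\[
\frac{(1+C\delta)\big(\eps\,\cE_A(\phi)+a_\phi\big)+C\delta\eps}{1-C\delta}\le(1+C\delta)\eps .
\]
The function $g$ is supported in a strip of width $O(\ell)$, and $\ln\ell=o(I(\eps))$. Thus \eqref{eq:N} and \eqref{eq:low} give
\[
\ln N\big(E_0+(1+C\delta)\eps\big)\ge-(1+C\delta)\,I(\eps).
\]
All estimates are uniform in $\phi$ because $\mathcal F$ is finite. This proves Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
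Adding $\Vb\ge0$ decreases $N$, so the left inequality follows from the case $\Vb=0$. For the right one we use the function $g$ constructed above for $\Vb=0$. It satisfies $g^2=O(\ell^{-d_1})$ and vanishes unless $|x_1|_\infty\le L/2$, for some $L\asymp\ell$. Let $\Lambda$ be as in \eqref{eq:B23}, with $c$ large. By Lemma~\ref{lem:basic}b) and the uniform local bound on $\Vb$, the complement of $\Lambda$ contributes $o(\eps)$ to $\int\Vb g^2d\mu$. The same is true of $\Lambda$ itself if $\int_\Lambda\Vb<\eps^2|\Lambda|$. This event is independent of the one in \eqref{eq:low}. By \eqref{eq:B23} its probability is at least $\exp(-C_\delta\,\ell^{d_1}|\ln\eps|^{d_2+1})$.
\end{proof}

\section{Evaluation of the rate function}
We now prove Theorem~\ref{thm:expl}. Each of the three claimed asymptotic expressions changes by a factor $1+O(\delta)+o(1)$ when $\eps$ is replaced by $(1\pm\delta)\eps$. By Theorem~\ref{thm:main} it therefore suffices to estimate $I$, and we may allow factors $1+O(\delta)$ both in its value and in its argument. We use the uniform convergence theorem for regularly varying functions \cite[Thm.~1.5.2]{BGT87} without further mention.

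\subsection{The local problem}
\begin{lemma}\label{lem:JTheta}
Under R1, $J_Y(\eps)\sim\Theta(\eps)$. In particular, $J_\rho(r)=O(r^{-\gamma'})$ as $r\downarrow0$, for every $\gamma'>\gamma$.
\end{lemma}
\begin{proof}
The exponential Chebyshev inequality gives $J_Y\le\Theta$. If $\PP\{Y=0\}>0$, both functions tend to $-\ln\PP\{Y=0\}$. Otherwise $\Theta(\eps)\to\infty$. Fix $\gamma'>\gamma$, $\eta>0$ and an integer $n\ge(1+\gamma')/(\gamma'\eta)$, and put $s:=\gamma'\Theta(\eps)/\eps$. Then
\[
e^{-\Phi_Y(s)}\le\sum_{i=1}^ne^{-s(i-1)\eta\eps-\Theta(i\eta\eps)}+e^{-sn\eta\eps}.
\]
Since $\gamma'(x-1)+x^{-\gamma}\ge1-(\gamma'-\gamma)$ for $x>0$, it follows that
\[
\liminf_{\eps\downarrow0}\frac{\Phi_Y(s)-s\eps}{\Theta(\eps)}\ge1-(\gamma'-\gamma)-\gamma'\eta .
\]
Let $\eta\downarrow0$ and $\gamma'\downarrow\gamma$. The last claim follows from $J_\rho(r)\le J_Y(\bar wr)$.
\end{proof}

Put $K:=K_\gamma\sqrt{\det A}$. We need two facts about this constant.
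\begin{itemize}
\item[(K1)] If $\varphi\ne0$, $V>0$ and $\cE_A(\varphi)+\int V\varphi^2\le t\|\varphi\|^2$, then $\int_{\{\varphi\ne0\}}V^{-\gamma}\ge K\,t^{-\gamma-d_1/2}$.
\item[(K2)] For $\delta>0$ there are a bounded open set $\cD$, a continuous $V>0$ on $\overline\cD$ and a normalized $\varphi\in C_0^\infty(\cD)$ with $\cE_A(\varphi)+\int V\varphi^2\le1$ and $\int_\cD V^{-\gamma}\le(1+\delta)K$.
\end{itemize}
A linear change of variables reduces both to the case where $A$ is the identity and $t=1$. For $\gamma=0$, (K1) is the Faber--Krahn inequality, and (K2) holds with a ball $\cD$ and a small constant $V$. For $\gamma>0$ let $q:=2\gamma/(1+\gamma)$. Then (K1) follows from H\"older's inequality
\[
\Big(\int|\varphi|^q\Big)^{1+\gamma}\le\Big(\int V\varphi^2\Big)^\gamma\int_{\{\varphi\ne0\}}V^{-\gamma}.
\]
For (K2) cut off and mollify to obtain a nearly optimal $\varphi\in C_0^\infty$ for $K_\gamma$. On a ball containing its support take
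\[
V:=\frac{1-\|\nabla\varphi\|^2}{\int|\varphi|^q}\,(\varphi^2+\eta)^{-1/(1+\gamma)}
\]
with $\eta>0$ small.

\begin{lemma}\label{lem:local}
Under R1, $\inf\{\int J_Y(V):\ V\ge0,\ \lambda(V)\le\eps\}\ge(1-o(1))\,\Iq(\eps)$.
\end{lemma}
\begin{proof}
Write $V=\eps U(\cdot/\ell)$. By \eqref{eq:loc} there is a normalized $\varphi\ge0$, supported in a cube of side $R$, with $\cE_A(\varphi)+\int U\varphi^2\le1+\delta$. Put $\tau:=\delta R^{-d_1/2}$, $\cD:=\{\varphi>\tau\}$ and $U':=\max\{U,\delta\}$. Applying (K1) to $(\varphi-\tau)_+$ gives $\int_\cD(U')^{-\gamma}\ge(1-C\delta)K$.

For $M:=2/(\delta\tau^2)$ the set $\cD\cap\{U>M\}$ has measure at most $\delta$, so it contributes at most $\delta$ to this integral. On the rest of $\cD$, Lemma~\ref{lem:JTheta} gives
\[
J_Y(\eps U)\ge J_Y(\eps U')\ge(1-o(1))\,\Theta(\eps)\,(U')^{-\gamma}
\]
uniformly. Integrate and let $\delta\downarrow0$.
\end{proof}

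To match this bound, take $\cD,V,\varphi$ from (K2). On $\ell\cD$ define $s(y)$ by $\Phi_Y'(s(y))=\eps V(y/\ell)$, and set $r_1:=\Phi_\rho'(\bar ws)$ and $v:=\Phi_Z'(s)$. Outside $\ell\cD$ set $(r_1,v):=(\EE\rho,\EE Z)$. On $\ell\cD$ we then have $\bar wr_1+v=\eps V(\cdot/\ell)$ and, by \eqref{eq:legendre}, $J_\rho(r_1)+J_Z(v)=J_Y(\eps V(\cdot/\ell))$. Hence
\begin{equation}\label{eq:qcost}
\cJ(r_1,v)\le(1+\delta+o(1))\,\Iq(\eps).
\end{equation}
Both $\bar wr_1$ and $v$ decrease with $s$, so their increments are bounded by those of their sum. Split $w=w_<+w_>$ with $w_<:=w\,1_{\{|z|\le\eta\ell\}}$. For $\eta$ small, independent of $\eps$, it follows that
\[
w_<*r_1+v\le\eps\,(V(\cdot/\ell)+\delta)\qquad\text{on }\supp\varphi_\ell .
\]
Let $r_2$ be any function with values in $[0,\EE\rho]$. The profile $(\min\{r_1,r_2\},v)$ shows that
\begin{equation}\label{eq:combine}
I\Big((1+\delta)\eps+\sup_{\supp\varphi_\ell}w_>*r_2\Big)\le\cJ(r_1,v)+\int J_\rho(r_2).
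\end{equation}
We also note that, for a constant $C'$ independent of $\eps$,
\begin{equation}\label{eq:far}
|x-z|\le C'|z|\qquad\text{if }x\in\supp\varphi_\ell\text{ and }|z|>\eta\ell .
\end{equation}

\subsection{Quantum case}
Lemmas~\ref{lem:rate}c) and \ref{lem:local} give $I\ge(1-o(1))\Iq$. If $T(R)=o(R^{-2})$, the converse follows from \eqref{eq:qcost} and \eqref{eq:combine} with $r_2=\EE\rho$.

Under the other hypothesis of a) we may assume $\gamma\sigma<d_1$. Indeed, if this fails we decrease $\sigma$ until $\gamma<d_1/\sigma<\gamma+d_1/2$. Choose $\sigma'>\sigma$ with $\gamma\sigma'<d_1$, and put
\[
r_2(y):=\min\{\EE\rho,(|y|/\ell')^{\sigma'}\},\qquad\ell':=M\eps^{-1/\sigma}.
\]
By Lemma~\ref{lem:JTheta}, $\int J_\rho(r_2)=O(\eps^{-d_1/\sigma})=o(\Iq(\eps))$. By \eqref{eq:far} and a dyadic decomposition of $w$, on $\supp\varphi_\ell$ the function $w_>*r_2$ is at most a fixed multiple of $(\ell')^{-\sigma}=M^{-\sigma}\eps$. Taking $M$ large in \eqref{eq:combine} proves a).

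\subsection{Classical case}
Assume the hypotheses of b), and choose $\gamma'>\gamma$ with $\gamma'\sigma<d_1$. From $\Phi_\rho(s)\le J_\rho(r)+sr$ and Lemma~\ref{lem:JTheta} we get $\Phi_\rho(s)\le Cs^{\gamma'/(1+\gamma')}$ for $s\ge1$. Also $\Phi_\rho(s)\le s\,\EE\rho$. Hence $\kappa<\infty$, and
\[
\int\Phi_\rho(tw_\infty)=\kappa\,t^{d_1/\alpha},\qquad\Icl(\eps)=\max_{t\ge0}\big[\kappa\,t^{d_1/\alpha}-t\eps\big].
\]
The maximum is attained at $t(\eps):=(\kappa d_1/(\alpha\eps))^{\alpha/\sigma}$. The classical length $t(\eps)^{1/\alpha}\asymp\eps^{-1/\sigma}$ is much larger than $\ell$, because $\sigma<2$.

\emph{Upper bound on $I$.} Let $\eps_i=\theta_i\eps$ with fixed $\theta_1,\theta_2>0$. We use \eqref{eq:combine} at the energy $\eps_1$, with
\[
r_2(y):=r_*(y/\ell'),\qquad r_*(y):=\Phi_\rho'(w_\infty(-y)),\qquad\ell':=t(\eps_2)^{1/\alpha}.
\]
By \eqref{eq:legendre}, $\int J_\rho(r_2)=\Icl(\eps_2)$ and $\int w_\infty(z)r_2(-z)\,dz=\eps_2$. Since $\Phi_\rho'(s)\le\Phi_\rho(s)/s$, we have $r_*(y)\le C|y|^{\alpha/(1+\gamma')}$, and this exponent exceeds $\sigma$. Uniformly for $x$ in the support of the trial function,
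\[
(w_>*r_2)(x)=\frac{1+o(1)}{(\ell')^{\sigma}}\int_{|\ell'z|>\eta\eps_1^{-1/2}}w_\infty(z)\,r_*\Big(\frac x{\ell'}-z\Big)dz=(1+o(1))\,\eps_2 .
\]
The last step uses \eqref{eq:far} and dominated convergence. Thus
\[
I\big((1+2\delta)(\eps_1+\eps_2)\big)\le(1+2\delta)\,\Iq(\eps_1)+\Icl(\eps_2).
\]
For a nearly optimal $\theta$ in b), round $\theta$ and $1-\theta$ up to multiples of $\delta$. Only finitely many pairs $(\theta_1,\theta_2)$ arise, and the upper bound follows.

\emph{Lower bound on $I$.} Let $\lambda(w*r+v)\le\eps$. After a translation, \eqref{eq:loc} holds with $\varphi$ supported in $[0,R\ell]^{d_1}$. Choose a length $\ell_*$ with $\ell\ll\ell_*\ll\eps^{-1/\sigma}$. Let $r_{\mathrm{in}}$ equal $r$ for $|y|\le\ell_*$ and $\EE\rho$ elsewhere, and put
\[
\eps':=\int_{|y|>\ell_*}w_\infty(-y)\,r(y)\,dy,\qquad w':=w\,1_{\{|z|\le\ell\}}.
\]
On $\supp\varphi$ we have $w*r\ge w'*r_{\mathrm{in}}+(1-o(1))\eps'$. Hence $\eps_1:=(1+3\delta)\eps-\eps'$ satisfies $\eps_1\ge\delta\eps$ and $\lambda(w'*r_{\mathrm{in}}+v)\le\eps_1$. Since $\int w'\to\bar w$, Lemmas~\ref{lem:rate}c) and \ref{lem:local} give
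\[
\cJ(r_{\mathrm{in}},v)\ge(1-o(1))\,\Iq(\eps_1).
\]
With $\eps_2:=\eps'+\delta\eps$ and $t:=t(\eps_2)$, the remaining cost is
\[
\int_{|y|>\ell_*}J_\rho(r)\ge\int_{|y|>\ell_*}\Phi_\rho(tw_\infty(-y))\,dy-t\eps_2=(1-o(1))\,\Icl(\eps_2),
\]
because $\ell_*\ll t^{1/\alpha}$. As $\eps_1+\eps_2=(1+4\delta)\eps$, this proves b).

\subsection{Critical case}
In case c) we have $\Vb=0$, since otherwise $Z$ is a sum of infinitely many independent terms, each vanishing with the same probability less than one. Moreover, $J_\rho(0)=\Phi_\rho(\infty)<\infty$. A profile vanishing on a large ball shows that $K_{\mathrm c}<\infty$. Positivity of $K_{\mathrm c}$ will follow from the upper bound on $I$ and Lemma~\ref{lem:rate}d).

\emph{Lower bound on $I$.} Put $w^\ell(z):=\ell^\alpha w(\ell z)$. Take nearly optimal profiles along a sequence $\eps\downarrow0$, apply \eqref{eq:loc}, translate and rescale. This gives profiles $r^\ell$ with $\int J_\rho(r^\ell)\le\ell^{-d_1}I(\eps)+o(1)$, and functions $\varphi^\ell\in\mathcal M_R$ with
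\[
\cE_A(\varphi^\ell)+\int(w^\ell*r^\ell)(\varphi^\ell)^2\le1+\delta .
\]
Along a subsequence, $\varphi^\ell\to\varphi$ in $L^2$ and $r^\ell\to r$ weakly-$*$ in $L^\infty$. For each $\eta>0$ we have $w^\ell\to w_\infty$ in $L^1(\{|z|>\eta\})$. Letting $\ell\to\infty$ and then $\eta\downarrow0$ yields $\lambda(w_\infty*r)\le1+\delta$. By scaling, $\int J_\rho(r)\ge(1+\delta)^{-d_1/2}K_{\mathrm c}$. The convex functional $\int J_\rho$ is weakly-$*$ lower semicontinuous, so $\liminf\eps^{d_1/2}I(\eps)\ge K_{\mathrm c}$.

\emph{Upper bound on $I$.} Choose $r$ with $\int J_\rho(r)\le M:=K_{\mathrm c}+\delta$, a normalized $\phi\ge0$, and $a>0$ such that
\[
\int(w_\infty*r)\phi^2\le a,\qquad\cE_A(\phi)+a\le1+\delta .
\]
Take $\tilde\phi,\hat\phi$ from Lemma~\ref{lem:minor}, and let $\cD:=\{\hat\phi>0\}$. Lemmas~\ref{lem:rate}a) and \ref{lem:dom} extend to the kernel $w_\infty$ by monotone convergence. They give
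\[
\int\Phi_\rho\Big(t\int w_\infty(z)\,\hat\phi(y+z)^2dz\Big)dy\le\frac{M+ta}{1-\delta},\qquad t>0 .
\]
The inner integral is infinite for $y\in\cD$. Outside $\cD$ it dominates
\[
s(y):=\int w_\infty(z)\,\tilde\phi(y+z)^2dz,
\]
which is bounded and integrable there because $\supp\tilde\phi$ is a compact subset of $\cD$. Therefore
\[
J_\rho(0)\,|\cD|+\int_{\R^{d_1}\setminus\cD}\Phi_\rho(ts)\le\frac{M+ta}{1-\delta},\qquad t\ge0 .
\]
Put $r':=0$ on $\cD$ and $r':=\Phi_\rho'(ts)$ elsewhere, with $t$ chosen as in the proof of Lemma~\ref{lem:rate}b). Then $\int(w_\infty*r')\tilde\phi^2\le a/(1-\delta)$ and $\int J_\rho(r')\le M/(1-\delta)$. The support of $r'$ has positive distance from that of $\tilde\phi$, so R2 gives
\[
\int\big(w*r'(\cdot/\ell)\big)\,\tilde\phi_\ell^2=(1+o(1))\,\eps\int(w_\infty*r')\,\tilde\phi^2 .
\]
Hence $I((1+C\delta)\eps)\le\eps^{-d_1/2}M/(1-\delta)$. This proves c) and completes the proof of Theorem~\ref{thm:expl}. \qed

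\subsection{Appendix: Bulk disorder without background}
It remains to verify \eqref{eq:ex1} and \eqref{eq:ex2}. In both cases $\Phi_\rho$ is bounded, and
\[
\Phi_Y(s)=\Phi_\rho(\bar ws)+\sum_k\Phi_\beta(b_ks),\qquad\ln b_k\sim-2\sqrt{|E_0|}\,|k|,
\]
by Lemma~\ref{lem:basic}c). We have $\Phi_\beta(s)\le Cs$ for all $s$. As $s\to\infty$, $\Phi_\beta(s)\to|\ln p_{\mathrm b}|$ in the first case and $\Phi_\beta(s)\sim\ln s$ in the second. Summing over the ball $|k|\le\ln s/(2\sqrt{|E_0|})$ shows that $\Phi_Y(1/\eps)$ is asymptotic to the right-hand side of \eqref{eq:ex1}, respectively \eqref{eq:ex2}. The same asymptotics holds for $\Theta(\eps)$, since for every $\delta>0$
\[
e^{-\Phi_Y(\eps^{-1-\delta})}-e^{-\eps^{-\delta}}\le e^{-\Theta(\eps)}\le e^{1-\Phi_Y(1/\eps)} .
\]

\end{document}
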